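\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4-1}

\begin{document}
\title{Positive Moment Method for Gap Estimation\\ and Its Optimal Convergence at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how accurately an energy gap can be estimated from the Matsubara components of a finite-temperature correlation function, and we construct an estimator that reaches this limit. Unlike the generalized moment method of Suwa and Todo, it converges to the exact gap with the temperature held fixed. At low temperature its error is at most $e^{-\beta\Gamma+o(\beta)}$, where $\Gamma$ accounts jointly for higher excitations, thermal transitions, the frequency cutoff, and the statistical error. We prove that no estimator has a larger worst-case exponent, and that the generalized moment method always has a smaller one. The exponent is evaluated explicitly for exact data and for an unlimited cutoff. For the first gap $\Delta_1$ and exact data, it rises from at most $\Delta_1/2$ for the infinite-order moment estimator to $\Delta_1$, however close the next level is.
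\end{abstract}
\maketitle

Excitation gaps distinguish the phases of a quantum system, and their size dependence gives the scaling dimensions of a critical point. In the worldline quantum Monte Carlo (QMC) method, a gap has to be inferred from an imaginary-time correlation function. This function is measured at a finite inverse temperature $\beta$, at finitely many frequencies, and with a statistical error.

Suwa and Todo\,\cite{ST} replaced the fit of the exponential tail by a sequence of estimators built from $n+1$ Fourier components. Their generalized moment method is unbiased when both $n$ and $\beta$ tend to infinity. At finite $\beta$ a bias survives for $n\to\infty$, and it decays slowly when the next level is close. The Lanczos method was later applied to Euclidean correlation functions\,\cite{Wagman,RR}, where it gives the faster Kaniel-Paige-Saad (KPS) rate. That rate refers to the lowest line of a spectrum, whereas thermal transitions put weight below the gap. The recent gap bounds of Ref.\,\cite{Detmold} neglect thermal effects. Positivity of the spectrum has been used for analytic continuation\,\cite{Shao,Ying} and for certified bounds on smeared spectra\,\cite{Lawrence,Mutzel,Causal}. To our knowledge, the best possible accuracy of a gap at finite temperature has not been determined. The purpose of this paper is to find it and to give an estimator that attains it.

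Let $H$ have eigenstates $|\ell\rangle$, energies $E_\ell$, and a unique ground state with $E_0=0$. For a bounded operator $\hat O$ with $\langle0|\hat O|0\rangle=0$, consider $C(\tau)=\langle\hat O(\tau)\hat O^\dagger\rangle$ and
\begin{equation}
\tilde C(\omega_j)=\int_0^\beta C(\tau)\cos(\omega_j\tau)\,d\tau,\qquad \omega_j=\frac{2\pi j}{\beta}.
\end{equation}
In terms of the squared transition energy $s$, the spectral representation reads
\begin{equation}
c_j\equiv\frac{\tilde C(\omega_j)}{\tilde C(0)}=\int k_j(s)\,d\nu(s),\qquad k_j(s)=\frac{s}{s+\omega_j^2},
\end{equation}
with $k_0=1$. The probability measure $\nu$ gives the point $s=(E_\ell-E_{\ell'})^2$ the weight
\begin{equation}
\frac{|\langle\ell'|\hat O|\ell\rangle|^2}{Z\tilde C(0)}\,\frac{e^{-\beta E_{\ell'}}-e^{-\beta E_\ell}}{E_\ell-E_{\ell'}},\label{eq:weight}
\end{equation}
where $Z$ is the partition function. The last quotient means $\beta e^{-\beta E_\ell}$ for equal energies.

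Three energies $0<\Delta_0\le\Delta_1<\Delta_2$ enter the problem. The target $\Delta_1$ is the lowest energy reached from the ground state by $\hat O$ or $\hat O^\dagger$. All other energies reached in this way are at least $\Delta_2$. The lowest excitation energy of $H$ in any symmetry sector is $\Delta_0$. With $s_i=\Delta_i^2$, we have
\begin{equation}
\nu=w\,\delta_{s_1}+\nu_{\rm ex}+\nu_{\rm th}.\label{eq:split}
\end{equation}
Here $\nu_{\rm ex}$ is supported on $[s_2,\infty)$, and $\nu_{\rm th}$ collects the transitions between two excited states. The latter can lie anywhere. Since the quotient in Eq.\,(\ref{eq:weight}) is at most $\beta(e^{-\beta E_\ell}+e^{-\beta E_{\ell'}})/2$, their total weight $\eta$ obeys
\begin{equation}
\eta\le\frac{\beta\|\hat O\|^2(Z-1)}{Z\tilde C(0)}=O(\beta e^{-\beta\Delta_0})
\end{equation}
for a fixed system. The data are numbers $\hat c_1,\dots,\hat c_n$ with $|\hat c_j-c_j|\le\epsilon$.

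The estimator of Suwa and Todo is the mean of $s$ under a fixed filter [Eq.\,(S1) of Ref.\,\cite{ST}]:
\begin{equation}
\hat\Delta_{\rm GM}^2=\frac{\int s\,Q_n^{-1}d\nu}{\int Q_n^{-1}d\nu},\qquad Q_n(s)=\prod_{j=1}^n\Bigl(1+\frac{s}{\omega_j^2}\Bigr).\label{eq:gm}
\end{equation}
This filter suppresses $\nu_{\rm ex}$, but it amplifies the thermal weight near $s=0$ by $Q_n(s_1)$, which grows like $e^{\beta\Delta_1/2}$ for $n\to\infty$. The same data determine the integral of $P/Q_n$ for every polynomial $P$ of degree at most $n$. Our main idea is that any positive measure that fits the data satisfies the bounds from all these filters at once, so that the best filter never has to be selected. The estimator consists of three steps.

(i) Take any probability measure $\hat\nu$ on $[0,\infty]$ that minimizes $\sum_{j=1}^n(\int k_j\,d\hat\nu-\hat c_j)^2$.

(ii) For a weight threshold $\vartheta$, find the smallest $\tilde s$ with $\hat\nu([0,\tilde s])\ge\vartheta$.

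(iii) Average $s$ over the window $W=\{|s-\tilde s|\le\tilde s/n\}$:
\begin{equation}
\hat\Delta^2=\frac{1}{\hat\nu(W)}\int_W s\,d\hat\nu(s).\label{eq:est}
\end{equation}
Step (i) is a nonnegative least-squares problem. For exact data and odd $n$, it is solved by the Gauss quadrature of $\nu/Q_n$ multiplied by $Q_n$, that is, by a rational Lanczos calculation. Step (ii) is related to the removal of Ritz values with small overlap\,\cite{RR}. None of the steps uses $\Delta_0$, $\Delta_2$, or $\epsilon$. The statements below are proved in the Supplemental Material.

\emph{(A) For a fixed system and fixed $\beta$ with $\eta<\vartheta<w$, we have $\hat\Delta\to\Delta_1$ as $n\to\infty$ and $\sqrt n\,\epsilon\to0$.}

The zero-temperature limit is thus unnecessary for removing the bias. This property rests on the classical uniqueness of the continuation from Matsubara frequencies\,\cite{BM}. Our main result concerns the rate. Let $\beta\to\infty$ with
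\begin{equation}
\begin{gathered}
\eta\le e^{-\beta\Delta_0+o(\beta)},\qquad \epsilon\le e^{-\beta\sigma+o(\beta)},\\
\omega_n=\Omega,\qquad e^{-o(\beta)}\le\vartheta\le w/2 .
\end{gathered}\label{eq:limit}
\end{equation}
Here $\sigma,\Omega\in(0,\infty]$. The value $\sigma=\infty$ means exact data, and $\Omega=\infty$ means $\omega_n\to\infty$ with $\ln n=o(\beta)$. An error $M^{-1/2}$ from $M$ samples corresponds to $\sigma=\ln M/2\beta$. For a fixed system one may simply take $\vartheta=1/n$. The system may also depend on $\beta$, provided that its gap converges; $\Gamma$ below is then evaluated at the limiting gap.

For complex $s$, define
\begin{equation}
V_\Omega(s)=\frac1{2\pi}\int_0^\Omega\ln\Bigl|1+\frac{s}{\omega^2}\Bigr|\,d\omega,
\end{equation}
so that $V_\infty=|{\rm Re}\sqrt s|/2$. We call a function $u$ on $\mathbb C$ \emph{admissible} if it is bounded above, $u+V_\Omega$ is subharmonic, and
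\begin{equation}
u\le\begin{cases}\sigma&\text{on }\mathbb C,\\ \Delta_0&\text{on }[0,\infty),\\ 0&\text{on }[s_2,\infty).\end{cases}\label{eq:obst}
\end{equation}
One may think of $e^{\beta u}$ as the modulus of a filter. The three bounds then control the statistical, the thermal, and the excited-state error. We set
\begin{equation}
\Gamma=\sup\{u(s_1):u\text{ admissible}\}.\label{eq:Gamma}
\end{equation}

\emph{(B) In the limit (\ref{eq:limit}), $|\hat\Delta-\Delta_1|\le e^{-\beta\Gamma+o(\beta)}$.}

\emph{(C) For every $\gamma>\Gamma$ and all large $\beta$, there are two systems with the given $\Delta_0$ and $\Delta_2$ whose squared gaps are $s_1$ and $s_1+e^{-\beta\gamma}$, and whose components $\tilde C(\omega_j)$, $0\le j\le n$, differ by at most $e^{-\beta\sigma}$. Both have at most $n+5$ states, $\tilde C(0)=1$, $\|\hat O\|=O(1)$, $w\to1$, and $\eta\le e^{-\beta\Delta_0}$.}

The two systems can produce the same data, so no estimator has a worst-case exponent above $\Gamma$. The same holds for independent Gaussian errors of size $e^{-\beta\sigma}$. The estimator (\ref{eq:est}) is therefore optimal. In comparison, the worst-case exponent of Eq.\,(\ref{eq:gm}) is at most
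\begin{equation}
\Gamma_{\rm GM}=\min\{V_\Omega(s_2),\Delta_0,\sigma\}-V_\Omega(s_1).\label{eq:GGM}
\end{equation}
We show that $\Gamma>\Gamma_{\rm GM}$ for all parameter values, even if the moment estimator is used at a lower order.

Potential theory has been used for the convergence of Ritz values\,\cite{Kuijlaars,BGV}, and Eq.\,(\ref{eq:Gamma}) is a weighted extremal function in the sense of Ref.\,\cite{SaffTotik}. We evaluate it in two cases. For $0\le a<\Delta_2$, let
\begin{align}
\psi(s)&=\frac{r(s)}{2\pi}\int_{-\Lambda^2}^0\frac{dt}{|r(t)|\,(s-t)},\label{eq:psi}\\
U_a(E)&=\int_{\max(E,a)}^{\Delta_2}\psi(x^2)\,dx\qquad(0\le E\le\Delta_2).
\end{align}
In case I (exact data, $\Omega<\infty$), we take
\begin{equation}
r(s)=\sqrt{\frac{s-a^2}{s_2-s}},\qquad\Lambda=\Omega .
\end{equation}
In case II ($\Omega=\infty$, $\sigma<\infty$), we take
\begin{equation}
r(s)=\sqrt{\frac{(s-a^2)(s+\Lambda^2)}{s_2-s}},\qquad\int_{-\Lambda^2}^0\frac{dt}{|r(t)|}=4\sigma .\label{eq:II}
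\end{equation}
The second equation fixes $\Lambda$, and for $a=0$ we use the limit of $\psi$ as $a\downarrow0$.

\emph{(D) In both cases $\Gamma=U_a(\Delta_1)$. Here $a=0$ if $U_0(0)\le\Delta_0$, and otherwise $a$ is a solution of $U_a(0)=\Delta_0$.}

There are three regimes. For $a=0$ the thermal transitions do not affect the exponent. Case I then gives
\begin{equation}
\Gamma=\frac1{2\pi}\int_0^\Omega\ln\frac{\sqrt{s_2+\omega^2}+\sqrt{s_2-s_1}}{\sqrt{s_2+\omega^2}-\sqrt{s_2-s_1}}\,d\omega,\label{eq:kps}
\end{equation}
the Chebyshev rate that corresponds to the KPS bound. Once $a>0$, no method can attain this rate. For $0<a<\Delta_1$ the thermal transitions compete with the other errors. For $a\ge\Delta_1$ the exponent takes its largest possible value, $\Gamma=\Delta_0$. This last regime is reached at finite $\Omega$ in case I and at finite $\sigma$ in case II, however small $\Delta_2-\Delta_1$ is.

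Table \ref{tab} compares the two methods. Its last two rows use the ratio $\Delta_2/\Delta_1=5$ of the critical spin-Peierls chain, and $\Omega=5\Delta_1$ is the cutoff recommended in Ref.\,\cite{ST}. The entries are worst-case exponents; selection rules in a particular model can make either method converge faster.

\begin{table}[t]
\caption{Convergence exponents for $\Delta_0=\Delta_1=1$. The moment estimator is used at cutoff $\Omega$ in the first two rows and at its best order in the last.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\Delta_2$&$\Omega$&$\sigma$&$\Gamma_{\rm GM}$&$\Gamma$\\ \hline
any&$\infty$&$\infty$&$\min(1,\Delta_2-1)/2$&1\\
5&5&$\infty$&$0.53$&1\\
5&$\infty$&$4/3$&$<0.62$&1
\end{tabular}
\end{ruledtabular}
\end{table}

Case II also tells us how to choose the temperature. At a given precision $\epsilon=e^{-\beta\sigma}$, the optimal error is $\epsilon^{\Gamma/\sigma+o(1)}$, and $\Gamma/\sigma\le(2/\pi)\arccos(\Delta_1/\Delta_2)$. This bound is a harmonic measure, of the kind familiar from analytic continuation\,\cite{Trefethen,BG}. We find that it is attained if and only if
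\begin{equation}
\beta\ge\max\Bigl\{\frac1{\Delta_0},\frac{4}{\pi\Delta_2}\Bigr\}\ln\frac1\epsilon .\label{eq:recipe}
\end{equation}
Further cooling does not improve the power of $\epsilon$. At any higher temperature the power is smaller and is given by (D).

In conclusion, we have obtained a gap estimator that converges at fixed temperature and has the best possible exponent for any cutoff and precision. The results are analytic, and we have made no numerical test. They leave the subexponential prefactor undetermined, and they require the gap to be isolated in the zero-temperature spectrum of $\hat O$. Within this setting, a better worst-case exponent needs information beyond the measured two-point function.

\clearpage
\widetext
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}
\begin{center}
\textbf{\large Supplemental Material: Positive Moment Method for Gap Estimation\\ and Its Optimal Convergence at Finite Temperature}
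\end{center}

\section{Filters and convergence at fixed temperature}

A \emph{filter} is a real combination $f=\sum_{j=0}^n\alpha_jk_j$, and we write $\|f\|=\sum_{j\ge1}|\alpha_j|$. Since $k_j=1-(1+s/\omega_j^2)^{-1}$, every $f=P/Q_m$ with a real polynomial $P$ and $\deg P\le m\le n$ is a filter. Its coefficients for $1\le j\le m$ are
\begin{equation}
\alpha_j=-\frac{P(-\omega_j^2)}{Q_{m,j}(-\omega_j^2)},\qquad Q_{m,j}(s)=\frac{Q_m(s)}{1+s/\omega_j^2}.\label{S:res}
\end{equation}
The true measure competes in the fit of step (i). The data vectors of $\hat\nu$ and $\nu$ are therefore within Euclidean distance $2\sqrt n\,\epsilon$, and
\begin{equation}
\Bigl|\int f\,d\hat\nu-\int f\,d\nu\Bigr|\le2\sqrt n\,\epsilon\,\|f\|.\label{S:fit}
\end{equation}

We first prove (A). Let $\nu^*$ be a weak limit point of $\hat\nu$ on the compact interval $[0,\infty]$, and put $G(z)=\int s(s+z^2)^{-1}d(\nu^*-\nu)$. By Eq.\,(\ref{S:fit}), $G(\omega_j)=0$ for all $j\ge1$. The identity
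\[
\frac{s}{s+z^2}=1-\frac z2\Bigl(\frac1{z+i\sqrt s}+\frac1{z-i\sqrt s}\Bigr)
\]
shows that $G(z)/z$ is bounded and analytic for ${\rm Re}\,z>\omega_1/2$. Its zeros violate the Blaschke condition because $\sum_j1/\omega_j=\infty$, so $G=0$. As the two measures have equal mass, Stieltjes inversion gives $\nu^*=\nu$. Thus $\hat\nu\to\nu$ weakly. Since $\nu([0,s_1))\le\eta<\vartheta<w\le\nu([0,s_1])$, we obtain $\tilde s\to s_1$. Finally $|\hat\Delta^2-\tilde s|\le\tilde s/n$, which proves (A).

For the rates we need to compare $Q_m$ with $V_\Omega$. With $y=\sqrt{-s}/\omega_1$, we have
\[
|Q_m(s)|=\prod_{j=1}^m\frac{|j-y||j+y|}{j^2},\qquad\beta V_{\omega_m}(s)=\int_0^m\ln\frac{|x-y||x+y|}{x^2}\,dx .
\]
Let $L_m(s)$ be the same product with each $|j\pm y|$ replaced by $\max(1,|j\pm y|)$. The function $\ln\max(1,|x-y|)$ has total variation at most $2\ln(m+1)$ on $[0,m]$, and its integral differs from that of $\ln|x-y|$ by at most 2. Comparing sums with integrals gives $\ln L_m=\beta V_{\omega_m}+O(\ln m)$, uniformly on $\mathbb C$, for $m\ge2$. The products satisfy $|Q_m|\le L_m$ and $|Q_{m,j}|\le j^2L_m$ everywhere. Moreover, $Q_m=L_m$ for $s\ge0$, and $|Q_{m,j}|=jL_m/2$ at $s=-\omega_j^2$. Hence
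\begin{align}
|Q_m(s)|,\ |Q_{m,j}(s)|&\le m^{O(1)}e^{\beta V_{\omega_m}(s)}&&(s\in\mathbb C),\label{S:up}\\
Q_m(s)\ge m^{-O(1)}e^{\beta V_\Omega(s)}\quad(s\ge0),\qquad|Q_{m,j}(-\omega_j^2)|&\ge m^{-O(1)}e^{\beta V_\Omega(-\omega_j^2)}&&(m=\lceil\Omega/\omega_1\rceil).\label{S:low}
\end{align}
In the second line we used $\beta(V_{\omega_m}-V_\Omega)\ge-4-2\ln m$, which holds because the extra range of $x$ is shorter than one.

We also note that $V_\Omega$ is continuous and subharmonic, and that $V_\Omega-V_{\Omega'}$ is subharmonic for $\Omega'<\Omega$. A function admissible for one cutoff is thus admissible for every larger one. Finally $V_\Omega\ge0$. Indeed $V_\Omega(s)\ge V_\Omega(-|s|)$, $V_\Omega(0)=0$, and, for finite $\Omega$, $2\pi\,dV_\Omega(-y^2)/dy=\ln[(\Omega+y)/|\Omega-y|]\ge0$ for $y>0$.

\section{Error of gap estimate at low temperature}

Here we prove (B). Choose a cutoff $0<\Omega'\le\Omega$ so small that $V_{\Omega'}(s_2)\le\min(\Delta_0,\sigma)$. Then
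\begin{equation}
u'=V_{\Omega'}(s_2)-V_{\Omega'}\label{S:trial}
\end{equation}
is admissible and positive at $s_1$, so $\Gamma>0$. Fix $0<\gamma<\Gamma$ and an admissible $u$ with $u(s_1)>\gamma$.

\vskip0.8em
\noindent\underline{(i) Reduction to a polynomial}
\vskip0.3em

Replace $u$ by $\max\{(1-\zeta)u-\zeta V_{\Omega'},0\}$ with a small $\zeta>0$. This function is admissible, exceeds $\gamma$ at $s_1$, and vanishes outside a disk $|s|\le R$. If $\Omega=\infty$, it is also admissible for any finite cutoff $\Omega''$ with $\Omega''^2>R$, because $V_\infty-V_{\Omega''}$ is harmonic for $|s|<\Omega''^2$. In that case we write $\Omega$ for this finite cutoff during the construction of the filter.

Now $u+V_\Omega$ is harmonic near infinity, where it equals $(\Omega/2\pi)\ln|s|+O(1)$. The Riesz representation\,\cite{Ransford} gives
\[
u+V_\Omega=c+\frac\Omega{2\pi}\int\ln|s-t|\,d\mu(t)
\]
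with a compactly supported probability measure $\mu$. Draw points $t_1,t_2,\dots$ independently from $\mu$, and define $u_N$ by replacing $\mu$ with the empirical measure $\mu_N$ of the first $N$ points. Almost surely $\mu_N\to\mu$ weakly and, by the law of large numbers, $u_N(s_1)\to u(s_1)$.

The principle of descent\,\cite{SaffTotik} states that $\limsup\int\ln|z_N-t|\,d\mu_N\le\int\ln|z-t|\,d\mu$ whenever $z_N\to z$. Near infinity, $u_N\to u$ uniformly. Together these give $\limsup_N\sup_Au_N\le\sup_Au$ for each closed set $A$. For large $N$, we can therefore subtract a small constant from $u_N$ so that it obeys Eq.\,(\ref{eq:obst}) and still exceeds $\gamma$ at $s_1$. We may thus assume that
\begin{equation}
u=\frac{\Omega}{2\pi N}\ln|p|-V_\Omega,\qquad\deg p\le N,\qquad u(s_1)>\gamma,\label{S:poly}
\end{equation}
where the complex polynomial $p$ does not depend on $\beta$.

\vskip0.8em
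\noindent\underline{(ii) Construction of the filter}
\vskip0.3em

Put $m=\lceil\Omega/\omega_1\rceil\le n$ and $K=\lfloor(\Omega/\omega_1-2)/2N\rfloor$. For real $s$, define
\[
F(s)=\frac{|p(s)|^{2K}}{Q_m(s)}\,\frac{Q_m(s_1)}{|p(s_1)|^{2K}},\qquad f_i(s)=(s-s_1)^iF(s)\quad(i=0,1,2).
\]
On the real axis, $|p|^{2K}$ is a real polynomial of degree at most $m-2$, so the $f_i$ are filters. It equals $e^{\beta'(u+V_\Omega)}$ with $\beta'=4\pi KN/\Omega$, and $4\pi/\Omega\le\beta-\beta'=O(1)$.

For $s\ge0$ we have $V_\Omega(s)\ge(\Omega/2\pi)\ln(1+s/\Omega^2)$. Hence $e^{-(\beta-\beta')V_\Omega}\le(1+s/\Omega^2)^{-2}$, which compensates the factor $(s-s_1)^i$. Equations (\ref{S:up}) and (\ref{S:low}) then give
\[
|f_i(s)|\le\beta^{O(1)}e^{\beta'[u(s)-u(s_1)]}\qquad(s\ge0).
\]
By Eqs.\,(\ref{S:res}) and (\ref{S:low}) and $V_\Omega\ge0$, the same expression at $s=-\omega_j^2$ bounds the coefficient $\alpha_j$ of $f_i$. For large $\beta$, Eq.\,(\ref{eq:obst}) now yields
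\[
\sup_{s\ge s_2}|f_i|\le e^{-\beta\gamma},\qquad\sup_{s\ge0}|f_i|\le e^{\beta(\Delta_0-\gamma)},\qquad\|f_i\|\le e^{\beta(\sigma-\gamma)}.
\]
Inserting these bounds into Eqs.\,(\ref{eq:split}) and (\ref{S:fit}), we obtain
\begin{equation}
\int f_0\,d\hat\nu=w+O(D),\qquad\int f_1\,d\hat\nu=O(D),\qquad\int f_2\,d\hat\nu=O(D),\qquad D=e^{-\beta\gamma+o(\beta)}.\label{S:mom}
\end{equation}
Since $p(s_1)\ne0$ and $K,m=O(\beta)$, we also have
\begin{equation}
|d\ln F/ds|=O(\beta)\label{S:lip}
\end{equation}
in a fixed neighborhood of $s_1$.

The function (\ref{S:trial}) has the form (\ref{S:poly}) with constant $p$ and cutoff $\Omega'$. The same construction applied to it gives the filter $F'=Q_{m'}(s_1)/Q_{m'}(s)$, with $m'=\lceil\Omega'/\omega_1\rceil$, and
\begin{equation}
\int(s-s_1)^2F'\,d\hat\nu\le e^{-\beta\gamma'}\label{S:crude}
\end{equation}
for some $\gamma'>0$. Note that $F'\ge1$ on $[0,s_1]$.

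\vskip0.8em
\noindent\underline{(iii) Location of the window and the local mean}
\vskip0.3em

Recall that $\beta=O(n)$ and $\ln n=o(\beta)$, and let $J=[s_1-n^{-2},s_1+n^{-2}]$. By Eq.\,(\ref{S:crude}), the weight of $\hat\nu$ to the left of $J$ is at most $n^4e^{-\beta\gamma'}<\vartheta$. Outside $J$ we have $F\le n^4f_2$, and on $J$ we have $F=1+o(1)$ by Eq.\,(\ref{S:lip}). Equation (\ref{S:mom}) therefore gives $\hat\nu(J)=w[1+o(1)]>\vartheta$. It follows that $\tilde s\in J$ and
\[
J\subset\{|s-s_1|\le s_1/2n\}\subset W\subset\{|s-s_1|\le2s_1/n\}.
\]
On $W$, Eq.\,(\ref{S:lip}) implies $|1-F|\le O(\beta)|s-s_1|F$. Outside $W$ we have $|f_1|\le(2n/s_1)f_2$. Consequently
\[
\Bigl|\int_W(s-s_1)\,d\hat\nu-\int f_1\,d\hat\nu\Bigr|\le O(n)\int f_2\,d\hat\nu .
\]
With Eq.\,(\ref{S:mom}) and $\hat\nu(W)\ge w/2$, we conclude that $|\hat\Delta^2-s_1|=O(nD/w)=e^{-\beta\gamma+o(\beta)}$. Since $\gamma<\Gamma$ was arbitrary, (B) follows. The functions (\ref{S:trial}) and (\ref{S:poly}) are continuous at $s_1$, so the estimates are uniform when the gap varies in a small neighborhood of $\Delta_1$.

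\section{Lower bound for arbitrary gap estimates}

We prove (C) by the duality between filters and indistinguishable pairs that is standard in optimal recovery\,\cite{Donoho}. Fix $0<\zeta<\gamma-\Gamma$, and put $s_1'=s_1+e^{-\beta\gamma}$ and $\mathbf k=(k_0,\dots,k_n)$. Let $\mathcal K\subset\mathbb R^{n+1}$ be the convex hull of the vectors
\[
\pm\mathbf k(s)/s\quad(s\ge s_2),\qquad\pm e^{-\beta\Delta_0}\mathbf k(s)\quad(0\le s\le s_2),\qquad\mathbf e\ \text{ with }e_0=0,\ |e_j|\le e^{-\beta\sigma}.
\]
This set is compact and symmetric. We claim that, for large $\beta$,
\begin{equation}
\mathbf k(s_1)\in\mathbb R\,\mathbf k(s_1')+e^{-\beta\zeta}\mathcal K .\label{S:claim}
\end{equation}
If this fails, a separating hyperplane gives a filter $f$ with
\[
f(s_1')=0,\qquad|f(s_1)|>e^{-\beta\zeta},\qquad|f|\le s\ \text{ on }[s_2,\infty),\qquad|f|\le e^{\beta\Delta_0}\ \text{ on }[0,s_2],\qquad\|f\|\le e^{\beta\sigma}.
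\]
Put $g=f/(s-s_1')$. Then $gQ_n=\sum_{j\ge1}\alpha_jQ_{n,j}/(s_1'+\omega_j^2)$ is a polynomial. By Eq.\,(\ref{S:up}), $|gQ_n|\le\|f\|e^{\beta V_{\omega_n}+o(\beta)}$ on $\mathbb C$.

On $[s_2,\infty)$ we have $|g|=O(1)$. On $[0,s_2]$, outside the interval $I=\{|s-s_1'|\le1/n\}$, we have $|g|\le ne^{\beta\Delta_0}$. On $I$, Markov's inequality for the polynomial $fQ_n$ gives $|gQ_n|\le n^3\max_I|fQ_n|$. Since $Q_n$ varies by a bounded factor on $I$, it follows that $|g|=O(n^3)e^{\beta\Delta_0}$ there.

These bounds show that $\beta^{-1}\ln|gQ_n|-V_{\omega_n}$ is admissible after a constant of size $o(1)$ is subtracted. By Eqs.\,(\ref{eq:Gamma}) and (\ref{S:low}), $|g(s_1)|\le e^{\beta\Gamma+o(\beta)}$. Thus $|f(s_1)|\le e^{-\beta(\gamma-\Gamma)+o(\beta)}$, a contradiction. This proves Eq.\,(\ref{S:claim}).

By Carath\'eodory's theorem we can now write
\[
\mathbf k(s_1)+\int\mathbf k\,d\mu_-=t\,\mathbf k(s_1')+\int\mathbf k\,d\mu_++\mathbf e,\qquad e_0=0,\quad|e_j|\le e^{-\beta(\sigma+\zeta)},
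\]
where the positive measures $\mu_\pm$ have at most $n+2$ atoms in total. The atoms from the first family of vectors lie in $[s_2,\infty)$ and have first moment at most $e^{-\beta\zeta}$. Those from the second family, which we call thermal, lie in $[0,s_2]$ and have weight at most $e^{-\beta(\Delta_0+\zeta)}$. The zeroth component shows that $t\to1$ and that $\delta_{s_1}+\mu_-$ and $t\delta_{s_1'}+\mu_+$ have equal mass. After normalization, they are two probability measures of the form (\ref{eq:split}) whose data differ by at most $e^{-\beta(\sigma+\zeta)}$.

It remains to realize each measure by a Hamiltonian. Start with a state $|0\rangle$ of energy zero and a state $|*\rangle$ of energy $\Delta_0$. Write $\phi(d)=d/(1-e^{-\beta d})\le d+1/\beta$, with $\phi(0)=1/\beta$.

For each nonthermal atom of weight $q$ at $s=d^2$, including the target, add a state of energy $d$. Couple it to $|0\rangle$ by a real symmetric matrix element of $\hat O$ with square $Zq\phi(d)/2$. For each thermal atom, add a state of energy $\Delta_0+d$. Couple it to $|*\rangle$ by a matrix element with square $Zqe^{\beta\Delta_0}\phi(d)/2$. All other matrix elements vanish.

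Equation (\ref{eq:weight}) then reproduces the measure, with $\tilde C(0)=1$. There are at most $n+5$ states, so $Z\to1$. The squared matrix elements have a bounded sum, so $\|\hat O\|=O(1)$. This proves (C).

For independent Gaussian errors of standard deviation $e^{-\beta\sigma}$, the two data distributions have total variation distance at most $\sqrt n\,e^{-\beta\zeta}\to0$. Every estimator then misses one of the two gaps by half their difference with probability at least $1/2-o(1)$.

\section{Explicit form of convergence exponent}

Here we prove (D). We use the maximum principle in the following form\,\cite{Ransford}. Let a subharmonic function be bounded above on a plane domain whose complement contains an interval. If its upper limit is nonpositive at every finite boundary point, then the function is nonpositive.

\vskip0.8em
\noindent\underline{(i) Choice of the parameters}
\vskip0.3em

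In case II, the substitution $t=-\Lambda^2\xi$ turns the condition in Eq.\,(\ref{eq:II}) into
\[
4\sigma=\int_0^1\frac{\Lambda\sqrt{s_2+\Lambda^2\xi}}{\sqrt{(a^2+\Lambda^2\xi)(1-\xi)}}\,d\xi .
\]
The right side decreases with $a$. It increases with $\Lambda$ to infinity, starting from $0$ if $a>0$ and from $\pi\Delta_2$ if $a=0$. For $a>0$ there is thus a unique solution $\Lambda(a)$, which is continuous and increasing.

If $\sigma>\pi\Delta_2/4$, then $\Lambda(a)$ tends to the positive solution for $a=0$ as $a\downarrow0$. Otherwise $\Lambda(a)\to0$. The measure $dt/|r(t)|$ of mass $4\sigma$ then concentrates at the origin, and the limit is
\begin{equation}
\psi(s)=\frac{2\sigma}{\pi\sqrt{s_2-s}},\qquad U_0(E)=\frac{2\sigma}\pi\arccos\frac E{\Delta_2},\qquad\Lambda=0 .\label{S:hm}
\end{equation}
In both cases I and II, $U_a(0)$ is continuous for $0<a<\Delta_2$ and tends to zero as $a\to\Delta_2$. By Fatou's lemma, $\liminf_{a\downarrow0}U_a(0)\ge U_0(0)$. Hence $U_a(0)=\Delta_0$ has a solution whenever $U_0(0)>\Delta_0$.

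\vskip0.8em
\noindent\underline{(ii) Admissibility}
\vskip0.3em

Continue $r$ and $\psi$ from the interval $(a^2,s_2)$ to the upper half plane. For $E=x+iy$ in the first quadrant, define
\[
U(E^2)={\rm Re}\int_E^{\Delta_2}\psi(z^2)\,dz,
\]
and set $U(\bar s)=U(s)$. The singularities of the integrand are integrable, so $U$ is continuous on $\mathbb C$. It is harmonic off the real axis, with $\partial_xU=-{\rm Re}\,\psi$ and $\partial_yU={\rm Im}\,\psi$.

The function $U+V_\Omega$ is subharmonic across a segment of the real $s$ axis if its inward normal derivative is nonnegative there. It is harmonic across the segment if this derivative vanishes. The endpoints of the segments are removable by continuity. At $E=iy$, the derivative $\partial_xV_\Omega$ equals $1/2$ for $y<\Omega$ and $0$ for $y>\Omega$. We go through the segments in turn.

On $(a^2,s_2)$, $\psi$ is positive. Thus $U$ decreases, and it is harmonic across this segment.

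On $(0,a^2)$ and $(s_2,\infty)$, we have $r=i|r|$ and $\psi=i|\psi|$. Thus $U$ is constant on each of these segments and subharmonic across it. Altogether, $U(E^2)=U_a(E)$ for $0\le E\le\Delta_2$, $U=0$ on $[s_2,\infty)$, and $U\le U_a(0)\le\Delta_0$ on $[0,\infty)$.

On $(-\Lambda^2,0)$, again $r=i|r|$, and the Plemelj formula gives ${\rm Re}\,\psi=1/2$. Thus $U+V_\Omega$ is harmonic across this segment.

On $(-\infty,-\Lambda^2)$ in case I, $\psi$ is imaginary, so $U+V_\Omega$ is harmonic there as well. In case II we have $r=-|r|$. Using $s_2-t\le s_2-s$ and extending the integral to $a^2$, we find
\[
0<\psi(s)\le\frac{\sqrt{(a^2-s)(-\Lambda^2-s)}}{2\pi}\int_{-\Lambda^2}^{a^2}\frac{dt}{(t-s)\sqrt{(a^2-t)(t+\Lambda^2)}}=\frac12 .
\]
Thus $U$ is constant on this segment, and $U+V_\infty$ is subharmonic across it. For Eq.\,(\ref{S:hm}), the inequality $\psi\le1/2$ on the negative axis is exactly the condition $\sigma\le\pi\Delta_2/4$.

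In case I, $\psi=O(E^{-2})$ at infinity, so $U$ is bounded and hence admissible. In case II, Eq.\,(\ref{eq:II}) gives $\psi=2i\sigma/\pi E+O(E^{-3})$. Therefore $U=(2\sigma/\pi)\arg E+o(1)$, so $U$ is bounded and equals $\sigma$ on $(-\infty,-\Lambda^2]$.

We still have to check $U\le\sigma$ in case II. Let $\chi(t)=\sqrt{s_2-t}$ for $t<0$ and $\chi(t)=0$ for $t\ge0$; this function is nonincreasing. The principal value of $\int_{-\Lambda^2}^{a^2}dt/[(s-t)\sqrt{(a^2-t)(t+\Lambda^2)}]$ vanishes inside the interval. For $-\Lambda^2<s<0$ we thus have
\[
{\rm Im}\,\psi(s)=\frac{|r(s)|}{2\pi}\int_{-\Lambda^2}^{a^2}\frac{\chi(t)-\chi(s)}{s-t}\,\frac{dt}{\sqrt{(a^2-t)(t+\Lambda^2)}}\ge0 .
\]
So $U$ increases from $U_a(0)$ to $\sigma$ along the negative axis. It follows that $U\le\sigma$ on the real axis and, by the maximum principle, on $\mathbb C$. Hence $U$ is admissible.

\vskip0.8em
\noindent\underline{(iii) Maximality}
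\vskip0.3em

Let $A$ consist of $[s_2,\infty)$, together with $[0,a^2]$ if $a>0$, and with $(-\infty,-\Lambda^2]$ in case II. On $A$, the function $U$ equals one of the upper bounds in Eq.\,(\ref{eq:obst}). Off $A$, the function $U+V_\Omega$ is harmonic. For any admissible $u$, the difference $u-U$ is therefore subharmonic off $A$, bounded above, upper semicontinuous, and nonpositive on $A$. The maximum principle gives $u\le U$, which proves (D).

In case I with $a=0$, doing the $x$ integral first gives Eq.\,(\ref{eq:kps}). If instead the selected $a$ is positive, the same argument shows that $U$ lies below the function for $a=0$. The two differ at the origin, so the inequality is strict at $s_1$ by the strong maximum principle.

In case II, let $h$ be the bounded harmonic function on $\mathbb C\setminus((-\infty,0]\cup[s_2,\infty))$ with boundary values $\sigma$ and $0$ on the two slits. It is the function (\ref{S:hm}), now taken for arbitrary $\sigma$. Since $U$ is subharmonic in this domain, $U(s_1)\le h(s_1)$, with equality only if $U=h$. By (ii), $h$ is admissible exactly when $\sigma\le\min(\Delta_0,\pi\Delta_2/4)$. This proves the criterion (\ref{eq:recipe}).

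\section{Comparison with generalized moment method}

Consider Eq.\,(\ref{eq:gm}) with an atom of finite weight at $s_2$, with a thermal atom at $s=0$, or with an error $\epsilon$ in $c_1$. As long as they are small, the resulting shifts have the orders $Q_n(s_1)/Q_n(s_2)$, $\eta Q_n(s_1)$, and $\epsilon Q_n(s_1)$, respectively. For the last one we used Eq.\,(\ref{S:res}) and $Q_{n,1}(-\omega_1^2)=(n+1)/2n$. The worst-case exponent is therefore at most the value in Eq.\,(\ref{eq:GGM}).

To prove $\Gamma>\Gamma_{\rm GM}$, let the moment estimator use any cutoff $\Omega'\le\Omega$. We may assume that its $\Gamma_{\rm GM}$ is positive. Put $\lambda=\min\{V_{\Omega'}(s_2),\Delta_0,\sigma\}$. The function $v=\max(\lambda-V_{\Omega'},0)$ is admissible, and $v(s_1)=\Gamma_{\rm GM}$.

On $\mathbb C\setminus((-\infty,0]\cup[s_2,\infty))$, replace $v$ by the bounded harmonic function $\tilde v$ with the same boundary values. Then $v\le\tilde v\le\lambda$, with $\tilde v=v$ on the slits, so $\tilde v$ is admissible. The function $v$ is not harmonic in this domain, because it vanishes on an open set without vanishing identically. Hence $\Gamma\ge\tilde v(s_1)>\Gamma_{\rm GM}$.

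Next we locate the regime $\Gamma=\Delta_0$. Take $a=\Delta_1$. If $U_a(0)\ge\Delta_0$, then $\Delta_0U/U_a(0)$ is admissible and equals $\Delta_0$ at $s_1$, so $\Gamma=\Delta_0$. On $(-\Lambda^2,0)$ we have $|r|\le1$ in case I and $|r|\le\Lambda$ in case II. In both cases this gives
\[
U_a(0)\ge\frac1{2\pi}\ln\Bigl(1+\frac{\Lambda^2}{s_2}\Bigr)\int_a^{\Delta_2}\sqrt{\frac{x^2-a^2}{s_2-x^2}}\,dx,
\]
which diverges with $\Lambda$. A finite $\Omega$ (case I) or a finite $\sigma$ (case II) is therefore enough. In particular, $\Gamma=\Delta_0$ for $\Omega=\sigma=\infty$, which is the first row of Table \ref{tab}.

For the other two rows we set $a=\Delta_0=\Delta_1=1$ and $\Delta_2=5$, and use
\[
\int_a^{\Delta_2}\sqrt{\frac{x^2-a^2}{s_2-x^2}}\,\frac{x\,dx}{x^2+y^2}=\frac\pi2\Biggl(1-\sqrt{\frac{a^2+y^2}{s_2+y^2}}\Biggr).
\]
In case I with $\Omega=5$, inserting the factor $x/\Delta_2\le1$ gives
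\[
U_a(0)\ge\frac1{10}\int_0^5\omega\Biggl(\sqrt{\frac{25+\omega^2}{1+\omega^2}}-1\Biggr)d\omega=\frac1{20}\Bigl(\sqrt{1300}-30+24\ln\frac{\sqrt{26}+\sqrt{50}}6\Bigr)>1.15 .
\]
In case II, the bounds $x^2-t\le x^2+\Lambda^2$ and $\sqrt{x^2+\Lambda^2}\ge x$ give $U_a(0)\ge\sigma(1-\sqrt{a^2+\Lambda^2}/\Delta_2)$. Equation (\ref{eq:II}) implies $\sigma\ge(\Delta_2/2)\arctan(\Lambda/a)$. For $\sigma=4/3$ we obtain $\sqrt{a^2+\Lambda^2}\le1/\cos(8/15)<1.17$, and hence $U_a(0)>1.02$. Thus $\Gamma=1$ in both rows.

The entries for the moment estimator follow from
\[
2\pi V_\Omega(E^2)=\Omega\ln(1+E^2/\Omega^2)+2E\arctan(\Omega/E).
\]
At $\Omega=5$ we have $V_\Omega(s_2)>1$ and $V_\Omega(s_1)\approx0.468$, so $\Gamma_{\rm GM}\approx0.53$. At $\Omega=4/3$ we have $V_\Omega(s_2)<1$ and $V_\Omega(s_1)>0.38$. The difference $V_\Omega(s_2)-V_\Omega(s_1)$ increases with $\Omega$, while $1-V_\Omega(s_1)$ decreases. Therefore $\Gamma_{\rm GM}<0.62$ at every order.

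\end{document}
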